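\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\D{{\mathbb D}}
\def\V{{\mathbb V}}
\def\QQ{\overline{\mathbb Q}}
\def\O{{\mathcal O}}
\def\Bp{\mathbf{B}_{+}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\title[The Kawaguchi--Silverman conjecture for threefolds]
{Vojta's inequality, orbits of linear height growth, and the Kawaguchi--Silverman conjecture for threefolds}
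\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Kawaguchi--Silverman conjecture for all automorphisms of projective threefolds over $\QQ$, and hence for all surjective self-morphisms of smooth projective threefolds. The main step works in every dimension: an automorphism of positive entropy has no Zariski dense orbit whose heights grow at most linearly. We use Vojta's inequality with empty divisor, proofs of which were announced in December 2026, to find small tangent vectors along the orbit. These are fed into a $p$-adic transcendence argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Heights along a Zariski dense orbit are expected to grow as fast as the degrees of the iterates. Let $f\colon X\to X$ be a surjective self-morphism of a projective variety over $\QQ$, and let $h_H$ be an ample height. The arithmetic degree of $x\in X(\QQ)$ is
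\[
\alpha_f(x)=\lim_{n\to\infty}\max\{1,h_H(f^n(x))\}^{1/n}.
\]
The limit exists and is at most the first dynamical degree $d_1(f)$ \cite{ks1}.

\begin{conj}[Kawaguchi--Silverman \cite{ks2}]\label{conj:ks}
If the orbit of $x$ is Zariski dense, then $\alpha_f(x)=d_1(f)$.
\end{conj}

Finer questions about orbits depend on this conjecture. Matsuzawa \cite{ma} deduced from Vojta's conjecture that local heights and generalized greatest common divisors along a generic orbit are small, and that primitive prime divisors exist. Each of these theorems assumes $e(Y)<\alpha_f(x)$, where $e(Y)$ measures the ramification of the iterates over the subscheme $Y$ in question. Conjecture \ref{conj:ks} turns this assumption into a geometric one. For an automorphism $e(Y)=1$, so the assumption says that the heights grow exponentially.

Let us illustrate the difficulty. Let $g$ be an automorphism of positive entropy of a surface $S$, and let $f(y,z)=(g(y),2z)$ on $S\times\P^1$. If $y$ is periodic, the heights along the orbit of $(y,1)$ grow linearly. Conversely, if the heights grow slowly, then the canonical height of $y$ vanishes. By Northcott's theorem on $S$, the point $y$ is periodic, so the orbit is not dense. On a general threefold with the same dynamical degrees the canonical height still exists. But its divisor is not big, and there may be no surface on which to apply Northcott's theorem.

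Conjecture \ref{conj:ks} is known for smooth surfaces \cite{kaw,mss}, abelian varieties \cite{ks1,sil} and hyperk\"ahler varieties \cite{ls}. For smooth threefolds it is known when $f$ is not invertible (Meng--Zhang \cite{mz}) and when $d_1(f)>d_2(f)$ (see Song--Xie--Yang \cite{sxy}). Irregular threefolds are treated by Chen--Lin--Oguiso \cite{clo}. These results leave open the automorphisms with $d_1(f)\le d_2(f)$ of Calabi--Yau threefolds and of rationally connected threefolds. In this paper we settle dimension three.

\subsection{Main theorems}

\begin{thm}[\S\ref{sec:three}]\label{thm:A}
Let $X$ be a projective threefold over $\QQ$ and let $f\colon X\to X$ be a surjective morphism. Suppose that $X$ is smooth or that $f$ is an automorphism. Then $\alpha_f(x)=d_1(f)$ for every $x\in X(\QQ)$ with Zariski dense orbit.
\end{thm}

Our replacement for Northcott's theorem is the following.

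\begin{thm}[\S\ref{sec:linear}]\label{thm:B}
Let $f$ be an automorphism of a smooth projective variety $X$ over $\QQ$, of any dimension, with $d_1(f)>1$. If $x\in X(\QQ)$ has Zariski dense orbit, then
\[
\limsup_{n\to\infty}\frac{h_H(f^n(x))}{n}=\infty .
\]
\end{thm}

\begin{cor}\label{cor:C}
In Theorem \ref{thm:B}, suppose in addition that $H^1(X,\O_X)=0$ and that $f^*$ has no non-trivial Jordan block with eigenvalue $1$ on $N^1(X)_\R$. Then $\alpha_f(x)>1$.
\end{cor}

In \S\ref{sec:app} we conclude that Matsuzawa's estimates hold along every dense orbit of these automorphisms, with no assumption on $\alpha_f(x)$.

\begin{rmk}
The proofs use Vojta's inequality with empty divisor (Theorem \ref{thm:vojta}). Two proofs of Vojta's conjecture were announced in December 2026 \cite{aac,oai}; see \cite{kra} for an account of them and of their formalizations. We take the inequality from these sources and have not checked their proofs. A reader who prefers to treat it as a hypothesis, as in \cite{ma}, should add it to the three statements above. It enters their proofs only through Proposition \ref{prop:tangent}. For Theorem \ref{thm:A} it is needed only when $d_1(f)=d_2(f)$.
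\end{rmk}

The idea of the proof of Theorem \ref{thm:B} is as follows. Suppose the heights are $O(n)$. The divisor $H+(f^k)^*H$ has degree exponential in $k$, while its height along the orbit hardly depends on $k$. So it has sections with very high multiplicity at many points of the orbit. The orbit lies on a $p$-adic analytic arc, and along this arc we extrapolate, as in the methods of Gel'fond and Baker. Each order of vanishing at $n$ points gains a fixed multiple of $n$. Each derivative costs the height of a tangent vector, which is a priori also of order $n$. Vojta's inequality, combined with a bound for Seshadri constants, lowers this cost to $o(n)$. The section then has more zeros than a zero estimate allows. For faster growth the error term in Vojta's inequality is too large, and we do not obtain Conjecture \ref{conj:ks} in all dimensions.

The paper is organized as follows. In \S\ref{sec:ht} we collect facts on heights. In \S\ref{sec:vojta} we construct the small tangent vectors. In \S\ref{sec:linear} we prove Theorem \ref{thm:B} and Corollary \ref{cor:C}, and in \S\ref{sec:three} we prove Theorem \ref{thm:A}. The application is in \S\ref{sec:app}.

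\medskip
\noindent{\bf Convention.}
\begin{itemize}
\item $K$ is a number field, which we enlarge when necessary. A \emph{nice} variety is smooth, projective and geometrically irreducible.
\item For a place $v$ of $K$, $|\cdot|_v$ extends the usual absolute value of $\Q_v$, and $n_v=[K_v:\Q_v]/[K:\Q]$.
\item We write $x_n=f^n(x)$. An orbit is \emph{generic} if it meets each proper closed subset in a finite set.
\item We write $q(X)=h^1(X,\O_X)$. The augmented base locus is denoted by $\Bp$; see \cite{laz} for this and for other standard facts on positivity.
\end{itemize}

\section{Height functions}\label{sec:ht}

Let $f$ be an automorphism of a nice variety $X\subset\P^M_K$ of dimension $N$. Let $H$ be the hyperplane class and $h=h_H$ the naive height.

\subsection{Arithmetic degrees}

Let $d_i(f)$ be the dynamical degrees and put $\mu_i=d_i(f)/d_{i-1}(f)$. Then $\mu_1\ge\dots\ge\mu_N$ and $\mu_1\cdots\mu_N=1$. We use the following known results.

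\begin{thm}\label{thm:known}
Let $x\in X(K)$ have Zariski dense orbit.
\begin{enumerate}
\item The orbit is generic \cite{bell,bgt}.
\item We have $\alpha_f(x)\in\{\mu_1,\dots,\mu_N\}$. The sum of the generalized eigenspaces of $f^*$ on $N^1(X)_\R$ for $\mu_1,\dots,\mu_N$ contains a big class \cite[Theorems 1.1 and 2.3]{sxy}.
\item If $X$ is a surface or an abelian variety, then $\alpha_f(x)=d_1(f)$ \cite{kaw,sil}.
\item The Albanese morphism of $X$ is surjective \cite[Proposition 3.7]{lm}.
\end{enumerate}
\end{thm}

By (1), we may replace $f$ by an iterate in all our statements. Let $g$ be an automorphism of a projective variety $Y$ and let $\pi\colon X\dashrightarrow Y$ be dominant with $\pi f=g\pi$. Ample heights of $\pi(x_n)$ are $O(h(x_n)+1)$, so $\alpha_g(\pi(x))\le\alpha_f(x)$. If $\pi$ is generically finite, then equality holds by (1), and $f$ and $g$ have the same dynamical degrees. We may therefore pass to equivariant resolutions and to equivariant generically finite covers.

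\subsection{Heights of tangent vectors}

Fix norms $\|\cdot\|_v$ on the tangent bundle of $X$, continuous at every place and induced by a smooth model at almost all places.

\begin{defn}
For $y\in X(K)$ and $0\ne\xi\in T_yX$, put $h(\xi)=\sum_vn_v\log\|\xi\|_v$.
\end{defn}

This number may be negative. The arithmetic degree of $T_yX$ is $-h_{K_X}(y)+O(1)$. So Minkowski's second theorem over $K$ \cite{bv} gives a $K$-basis of $T_yX$ with
\begin{equation}\label{eq:mink}
h(\xi_1)+\dots+h(\xi_N)\le h_{K_X}(y)+O(1).
\end{equation}

Let $\D_v\subset\C_v^N$ be the open unit polydisc and let $X_0,\dots,X_M$ be the homogeneous coordinates.

\begin{lem}\label{lem:chart}
There are constants $C_v\ge1$, almost all equal to $1$, and analytic charts $\psi_{v,y}\colon\D_v\to X(\C_v)$ centered at the points $y\in X(K)$, with the following properties.
\begin{enumerate}
\item The differential of $\psi_{v,y}$ at $0$ and its inverse have norm at most $C_v$.
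\item If $|X_i(y)|_v$ is maximal, then $|X_j/X_i|_v\le C_v$ on $\psi_{v,y}(\D_v)$ for all $j$.
\item $f(\psi_{v,y}(\rho\D_v))\subset\psi_{v,f(y)}(C_v\rho\D_v)$ for $\rho\le C_v^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
At almost all places $f$ extends to an automorphism of the smooth model, and we take the residue polydiscs. At each other place, cover the compact set $X(K_v)$ by finitely many charts, and take polydiscs of a fixed small radius in these charts.
\end{proof}

\section{Vojta's inequality and small tangent vectors}\label{sec:vojta}

\subsection{Vojta's inequality}

\begin{thm}[\cite{aac}, {\cite[Theorem A]{oai}}]\label{thm:vojta}
Let $X$ be a nice variety over $K$ and $H$ an ample divisor. For every $\e>0$ there is a proper closed subset $Z\subset X$ such that $h_{K_X}\le\e h_H+O(1)$ on $(X\setminus Z)(K)$.
\end{thm}

Along a generic orbit this bounds the sum in \eqref{eq:mink}. We need to bound each term, and for this we first pass to a quotient.

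\subsection{Nef reduction}

Let $\lambda=d_1(f)>1$. Since $f^*$ preserves the nef cone, there is a non-zero nef class $D\in N^1(X)_\R$ with $f^*D=\lambda D$.

\begin{lem}\label{lem:red}
One of the following holds.
\begin{enumerate}
\item $D\cdot C>0$ for every curve $C$ through a very general point of $X_\C$.
\item There are a nice variety $Y$ with $0<\dim Y<N$, an automorphism $g$ of $Y$ with $d_1(g)\ge\lambda$, and an equivariant dominant map $X\dashrightarrow Y$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the nef reduction of $D$ \cite[Theorem 2.1]{bce}, whose construction applies to real classes (cf.\ \cite{leh}). It is an almost holomorphic fibration with two properties: $D$ is numerically trivial on a general fibre $F$, and every $D$-trivial curve through a very general point lies in a fibre. Put $s=\dim F<N$. If $s=0$, we have (1).

Suppose $s>0$. The general fibres have trivial normal bundle, so they are dense in a component $Y$ of the Hilbert scheme of $X$. This component is defined over $\QQ$. By the two properties, $f$ sends very general fibres to fibres. Hence it induces an automorphism $g$ of $Y$. Replace $Y$ by an equivariant resolution. The universal family $p\colon\mathcal U\to Y$ is flat, and $\mathcal U\to X$ is birational.

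Let $B\subset Y$ be a curve whose general point corresponds to a smooth connected $D$-trivial fibre. On a resolution of $p^{-1}(B)$, the nef classes $D$ and $F$ have product zero. By the Hodge index theorem $D\equiv aF$ there. Intersecting with $H^s$ gives $a=\vartheta\cdot B$, where
\[
\vartheta=p_*(D\cdot H^s)/(H^s\cdot F)\in N^1(Y)_\R .
\]
Thus $D\cdot C=\vartheta\cdot p_*C$ for every curve $C\subset\mathcal U$ lying over such a curve $B$. Apply this to the images of a general complete intersection curve $C$. We get $\vartheta\cdot g^n_*p_*C=\lambda^n(D\cdot C)$ with $D\cdot C>0$. Hence $d_1(g)\ge\lambda$.
\end{proof}

\subsection{Small tangent vectors}

\begin{prop}\label{prop:tangent}
Suppose that Lemma \ref{lem:red}(1) holds, that $x\in X(K)$ has dense orbit, and that $h(x_n)=O(n)$. Then there are $K$-bases $\xi_{n,1},\dots,\xi_{n,N}$ of $T_{x_n}X$ such that $h(\xi_{n,i})=o(n)$ for all $i$.
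\end{prop}

\begin{proof}
Choose bases as in \eqref{eq:mink}. The orbit is generic, so Theorem \ref{thm:vojta} gives
\begin{equation}\label{eq:sum}
h(\xi_{n,1})+\dots+h(\xi_{n,N})\le o(n).
\end{equation}
It therefore suffices to prove $h(\xi_{n,i})\ge-o(n)$ for each $i$. We treat $i=1$. Fix an integer $t\ge2$ and put $L_k=H+(f^k)^*H$.

\emph{Step 1: Seshadri constants.} Scale $D$ so that $H-D$ is ample. For a subvariety $V$ of dimension $j\ge1$ through a very general point,
\[
L_k^j\cdot V\ge H^j\cdot V+\lambda^k\,D\cdot H^{j-1}\cdot V .
\]
The class $H^{j-1}\cdot V$ is represented by an effective curve through that point, so its $D$-degree is positive. If $H^j\cdot V$ is bounded, it lies in a finite set of numerical classes. Hence we can fix $k$ such that $L_k^j\cdot V\ge(3tj)^j$ for all such $V$. By Ein--K\"uchle--Lazarsfeld \cite[Theorem 3.1]{ekl}, this implies that the Seshadri constant of $L_k$ at a very general point is at least $3t$. So for some $a\ge1$ and $s=ta$, the line bundle $\mathcal L=\O(aL_k)$ separates $2s$-jets on a dense open set.

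\emph{Step 2: a determinant.} Let $y=x_n$ lie in this open set, and write $\xi_i=\xi_{n,i}$. Call local coordinates $z$ at $y$ \emph{adapted} if $\partial/\partial z_i=\xi_i$ at $y$. The ideal
\[
\mathfrak n=\{\varphi\in\mathfrak m_y\mid \xi_1\varphi=0\}=(z_1^2,z_2,\dots,z_N)
\]
does not depend on the adapted coordinates. A basis of $\O_y/\mathfrak n^s$ is given by the monomials $z^\alpha$ with $\alpha$ in
\[
I=\{\alpha\in\Z_{\ge0}^N\mid\lfloor\alpha_1/2\rfloor+\alpha_2+\dots+\alpha_N<s\}.
\]
Put $\sigma=(s-1)/(N+1)$. The average of $\alpha_i$ over $I$ is $\sigma$ for $i\ge2$, and $2\sigma+\frac12$ for $i=1$.

Fix a basis of $H^0(X,\mathcal L)$. As $\mathfrak m_y^{2s}\subset\mathfrak n^s$, some $\#I$ of its members form a basis of $\mathcal L\otimes\O_y/\mathfrak n^s$. Let $\Delta\in K^\times$ be the determinant of their Taylor coefficients with indices in $I$, computed in a local frame $\ell$ of $\mathcal L$. If we change the adapted coordinates, or change $\ell$ while keeping $\ell(y)$, the matrix is multiplied by a unipotent one. So at each place $v$ we may compute $\Delta$ with a frame suited to $v$, and with the adapted coordinates that are linear in the chart $\psi_{v,y}$. Cauchy's inequalities give
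\[
|\Delta|_v\le C_v'\,\|\ell(y)\|_v^{-\#I}\prod_{\alpha\in I}\prod_i\|\xi_i\|_v^{\alpha_i},
\]
for a fixed adelic metric on $\mathcal L$. The constants $C'_v$ do not depend on $n$, and almost all of them are $1$. By the product formula,
\[
0\le a\,h_{L_k}(x_n)+\sigma\sum_ih(\xi_{n,i})+\bigl(\sigma+\tfrac12\bigr)h(\xi_{n,1})+O(1).
\]
For large $n$ we have $h_{L_k}(x_n)=h(x_n)+h(x_{n+k})\le Cn$, where $C$ does not depend on $t$. Also $a/\sigma\le2(N+1)/t$. With \eqref{eq:sum} we get
\[
\liminf_{n\to\infty}h(\xi_{n,1})/n\ge-2C(N+1)/t .
\]
Since $t$ is arbitrary, the proposition follows.
\end{proof}

\section{Orbits of linear height growth}\label{sec:linear}

In this section $f$ is an automorphism of $X\subset\P^M_K$ and $x\in X(K)$ has dense orbit. We assume $X_0(x)\ne0$ and write $u_i=X_i/X_0$.

\subsection{The $p$-adic arc}

We recall the construction of Bell \cite{bell}, in the form given by Poonen \cite{poo}. Fix local parameters $t_1,\dots,t_N$ at $x$. Choose a large prime $p$ and an embedding $K\subset\Q_p$. The functions $z_i=t_i/p$ identify the residue class of $x$ in $X(\Q_p)$ with $\Z_p^N$. The $u_i$ become elements of the ring $\Z_p\langle z\rangle$ of restricted power series.

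Some iterate $f^\ell$ fixes $x$ modulo $p^2$ and acts trivially on its tangent space modulo $p$. It is then given by power series congruent to $z$ modulo $p$. By \cite{poo} there is $\Phi\in\Z_p\langle z,w\rangle^N$ with $\Phi(z,n)=f^{\ell n}(z)$ for all $n\ge0$. We replace $f$ by $f^{\ell p}$, so that
\[
f^n(z)=\Phi(z,pn).
\]
Put $\theta(w)=\Phi(0,pw)$. For $P\in\Z_p\langle z\rangle$, let $|P|_\theta$ be the Gauss norm of $P(\theta(w))\in\Z_p\langle w\rangle$. This is a multiplicative seminorm bounded by $1$. We have $|P\circ f|_\theta=|P|_\theta$, because $f(\theta(w))=\theta(w+1)$.

\begin{lem}\label{lem:schwarz}
Suppose $P\in\Z_p\langle z\rangle$ vanishes to order at least $m>0$ at $x_0,\dots,x_{T-1}$. Then $|P|_\theta\le p^{-mT}$. Moreover, for $n\ge0$ and $|\alpha|<m$, the coefficient of $z^\alpha$ in $P\circ f^n$ has absolute value at most $p^{-(m-|\alpha|)T}$.
\end{lem}

\begin{proof}
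We may assume that $m$ is an integer. Write $P(\Phi(z,w))=\sum_\alpha P_\alpha(w)z^\alpha$. This series vanishes to order at least $m$ at $(0,pj)$ for $0\le j<T$. So $P_\alpha$ is divisible in $\Z_p\langle w\rangle$ by $\prod_{j<T}(w-pj)^{m-|\alpha|}$. Hence $P_\alpha(pw)$ is divisible by $p^{(m-|\alpha|)T}$.
\end{proof}

\subsection{A zero estimate}

The \emph{size} of a finite family in $\O_K[u_1,\dots,u_M]$ is the least $\delta\ge2$ that bounds the number of its members, their degrees, and the logarithms of the archimedean absolute values of their coefficients. There is $c=c(K,M)$ such that the following hold for every family of size at most $\delta$ with zero set $Z\subset\A^M_K$.
\begin{itemize}
\item[(E1)] $Z$ has at most $\delta^c$ irreducible components. Each is the zero set of a family of size at most $\delta^c$.
\item[(E2)] If $Q$ has size at most $\delta$ and vanishes on $Z$, then $aQ^e$ lies in the ideal of $\O_K[u]$ generated by the family, for positive integers $a,e$ with $\log a\le\delta^c$ and $e\le\delta^c$.
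\end{itemize}
Statement (E1) is the arithmetic B\'ezout inequality, together with the equations of a variety obtained from its Chow form. Statement (E2) is the arithmetic Nullstellensatz, together with Rabinowitsch's trick. See \cite{kps} for both.

Near the reduction of $x$ we can write $f=(F_1/G,\dots,F_M/G)$, where $F_i,G\in\O_K[u]$ and $G$ is a unit of $\Z_p\langle z\rangle$. Put $Q^\sharp=G^{\deg Q}Q(F/G)$. Then $|Q^\sharp|_\theta=|Q|_\theta$, and the size of $Q^\sharp$ is at most a constant times that of $Q$. The next proof is modelled on Nesterenko's descent for multiplicity estimates \cite{nes}.

\begin{prop}\label{prop:zero}
Let $Q_r\in\O_K[u]$ be polynomials of size $r^{O(1)}$, for $r\to\infty$. Suppose that for every $b$ we have $|Q_r|_\theta\le\exp(-r^b)$ for large $r$. Then infinitely many $Q_r$ vanish identically on $X\cap\A^M$.
\end{prop}

\begin{proof}
Consider sequences of families, indexed by an infinite set of $r$. Call such a sequence \emph{negligible} if it has size $r^{O(1)}$ and, for every $b$, all members satisfy $|\cdot|_\theta\le\exp(-r^b)$ for large $r$. Among the negligible sequences that contain the $Q_r$ and fixed equations of $X\cap\A^M$, choose one whose zero sets $Z_r$ have constant dimension, as small as possible.

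For a member $P$, the number $P(x)$ has height $r^{O(1)}$, and $|P(x)|_p\le|P|_\theta$. So $P(x)=0$ for large $r$. Thus $x\in Z_r$.

We may assume that $Z_r$ is irreducible over $K$. Indeed, take equations for each component as in (E1), and select among them one with the largest value of $|\cdot|_\theta$. The product of the selected polynomials has size $r^{O(1)}$ and vanishes on $Z_r$. It is negligible by (E2). There are $r^{O(1)}$ factors and $|\cdot|_\theta$ is multiplicative, so the smallest factor is negligible. Hence all the equations of the corresponding component are negligible, and we add them to the family.

Now add $P^\sharp$ for every member $P$. The sequence stays negligible. By minimality and irreducibility, its zero set is still $Z_r$ for large $r$. So $f(y)\in Z_r$ whenever $y\in Z_r$ and $G(y)\ne0$. It follows that $Z_r$ contains the orbit of $x$, and $Z_r=X\cap\A^M$.
\end{proof}

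\subsection{The auxiliary function}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take a counterexample of smallest dimension, so that $h(x_n)=O(n)$. Case (2) of Lemma \ref{lem:red} would give a smaller counterexample. Hence case (1) holds, and we have the bases $\xi_{n,i}$ of Proposition \ref{prop:tangent}. Let $r$ be a large integer and put
\[
T_0=\lceil r^{1/2}\rceil,\qquad m_0=\lceil r^{1+1/(4N)}\rceil .
\]
Implied constants below do not depend on $r$. Put $R_{v,n}=\max_i\{1,|u_i(x_n)|_v\}$, so that $\sum_vn_v\log R_{v,n}=h(x_n)$. We write $C_v'$ for constants that are almost all equal to $1$.

\emph{Step 1: construction.} The graph of $f^k$, in the Segre embedding, has degree $(H+(f^k)^*H)^N\gg\lambda^k$. Choose $k\ge1$ with $k=O(\log r)$ such that this degree exceeds $r$. A general projection maps the graph birationally onto a hypersurface of the same degree in $\P^{N+1}$. No non-zero form of degree $r$ vanishes on this hypersurface. So among the functions
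\[
u^\beta\cdot(u^\gamma\circ f^k),\qquad|\beta|,|\gamma|\le r,
\]
we can choose $\binom{r+N+1}{N+1}$ that are linearly independent on $X$. We seek a non-zero $\O_K$-linear combination $P$ of them that vanishes to order at least $m_0$ at $x_0,\dots,x_{T_0-1}$.

Expanding the $P\circ f^n$ in the parameters $t_i$ gives at most $T_0m_0^N=O(r^{N+3/4})$ linear equations. By Lemma \ref{lem:chart}, $u_i\circ f^n$ is bounded by $C'_vR_{v,n}$ on the polydisc $|t|_v<((C'_v)^{n+1}R_{v,n})^{-1}$. By Cauchy's inequalities, each equation has height $O((m_0+r)(T_0+k))=O(m_0T_0)$. Siegel's lemma gives a solution whose coefficients $c$ satisfy
\begin{equation}\label{eq:siegel}
\log|c|_v\le O(r^{-1/4}m_0T_0)\qquad\text{for all }v\mid\infty .
\end{equation}

\emph{Step 2: extrapolation.} Fix $0<\eta<1/2$. Let $T$ be an integer and $m$ a real number with
\begin{equation}\label{eq:range}
T\ge T_0,\qquad m\ge r^{1+1/(8N)},\qquad mT\ge m_0T_0 .
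\end{equation}
Suppose that $P$ vanishes to order at least $m$ at $x_0,\dots,x_{T-1}$. We claim that, if $r$ is large in terms of $\eta$, then $P$ vanishes to order at least $(1-\eta)m$ at $x_0,\dots,x_{2T-1}$.

Otherwise $P$ has order $m'<(1-\eta)m$ at some $x_n$ with $T\le n<2T$. Its leading form is a homogeneous polynomial of degree $m'$ on $T_{x_n}X$. In the basis $\xi_{n,i}$ it has a non-zero coefficient $\kappa\in K$, of index $\alpha$, say.

Let $v$ be a place. Let $X_i$ and $X_j$ be the largest coordinates at $v$ of $x_n$ and $x_{n+k}$. Write
\[
P=(X_i/X_0)^r\cdot\bigl((X_j/X_0)^r\circ f^k\bigr)\cdot P'.
\]
By Lemma \ref{lem:chart}, $P'$ is bounded by $(C'_v)^r\max|c|_v$ on $\psi_{v,x_n}(C_v^{-k}\D_v)$. The leading form of $P$ is that of $P'$ times the values of the first two factors at $x_n$. After enlarging $C'_v$, Cauchy's inequalities give
\[
|\kappa|_v\le(C'_v)^{r+km'}\,\max|c|_v\;R_{v,n}^r\,R_{v,n+k}^r\prod_l\|\xi_{n,l}\|_v^{\alpha_l}.
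\]
At the chosen place over $p$, the differential of $z\mapsto f^n(z)$ is $p$ times an isometry. There Lemma \ref{lem:schwarz} gives
\[
|\kappa|_p\le p^{\,m'-(m-m')T}\prod_l\|\xi_{n,l}\|_p^{\alpha_l}.
\]
The product formula and \eqref{eq:siegel} now yield
\[
\frac{\log p}{[K:\Q]}\,\eta mT\le O(r^{-1/4}m_0T_0)+O(rT)+O(km)+m\max_l|h(\xi_{n,l})| .
\]
By \eqref{eq:range} and Proposition \ref{prop:tangent}, each term on the right is $o(mT)$ as $r\to\infty$, uniformly in $m$ and $T$. This contradiction proves the claim.

\emph{Step 3: conclusion.} Given $b$, choose $\eta$ with $(1-\eta)^{b}\ge2^{-1/(8N)}$. The pairs $(m,T)=((1-\eta)^jm_0,2^jT_0)$ satisfy \eqref{eq:range} for $0\le j\le b\log_2r$. By induction on $j$, for large $r$ the function $P$ vanishes at all $x_n$ with $n<r^b$. So $|P|_\theta\le p^{-r^b}$ by Lemma \ref{lem:schwarz}. Note that $P$ does not depend on $b$.

The map $f^k$ is given by quotients of polynomials of size $\exp(O(k))=r^{O(1)}$, with a common denominator $G_k$ that is a unit of $\Z_p\langle z\rangle$. Thus $Q_r=G_k^rP$ is a polynomial of size $r^{O(1)}$. It satisfies $|Q_r|_\theta=|P|_\theta$ and does not vanish identically on $X$. This contradicts Proposition \ref{prop:zero}.
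\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Suppose $\alpha_f(x)=1$. Since $q(X)=0$, we have $\Pic(X)_\R=N^1(X)_\R$. Let $\mathbf h_n$ be the vector of heights of $x_n$ with respect to a basis of the generalized eigenspace for $\mu_i$. Then $\mathbf h_{n+1}=J\mathbf h_n+O(1)$, where $J$ has the single eigenvalue $\mu_i$.

If $\mu_i<1$, then $\mathbf h_n$ is bounded. If $\mu_i=1$, then $J=1$ and $\mathbf h_n=O(n)$. If $\mu_i>1$, then $\mathbf h_n=J^{-j}\mathbf h_{n+j}+O(1)$ uniformly in $j$. The first term tends to $0$ as $j\to\infty$, so $\mathbf h_n$ is bounded.

By Theorem \ref{thm:known}(2), some big class has height $O(n)$ along the orbit. The orbit is generic, so $h(x_n)=O(n)$. This contradicts Theorem \ref{thm:B}.
\end{proof}

\section{Automorphisms of threefolds}\label{sec:three}

In this section we prove Theorem \ref{thm:A}. Non-invertible surjective self-morphisms of smooth projective threefolds are covered by \cite{mz}. By equivariant resolution, it remains to treat an automorphism $f$ of a nice threefold $X$. Suppose that $x$ has dense orbit and $\alpha_f(x)<d_1(f)$. We call $(X,f,x)$ a \emph{counterexample}. Theorem \ref{thm:known}(2) and $\mu_1\mu_2\mu_3=1$ give
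\[
\mu_1>\mu_2=\alpha_f(x)\ge1>\mu_3 .
\]

\subsection{Eigenclasses}

The eigenvalues of $f^*$ on $N^1(X)_\C$ are algebraic units with modulus in $[\mu_3,\mu_1]$. The intersection form is invariant, which gives the following rule.
\begin{itemize}
\item[$(*)$] If eigenclasses $\beta,\beta'$ with eigenvalues $\nu,\nu'$ satisfy $\beta\beta'\not\equiv0$, then $(\nu\nu')^{-1}$ is an eigenvalue.
\end{itemize}
Choose non-zero nef classes $B_1,B_3$ with $f^*B_i=\mu_iB_i$. We have $\mu_1^{-2}<\mu_3$ and $\mu_3^{-2}>\mu_1$, so $B_1^2\equiv B_3^2\equiv0$. The form $H\beta^2$ has no real isotropic plane, so $B_1B_3\not\equiv0$.

\begin{lem}\label{lem:diag}
The map $f^*$ is diagonalizable on $N^1(X)_\C$. There is a class $B_2$ with $f^*B_2=\mu_2B_2$ and $B_1B_2B_3>0$. The class $L_{a,b}=aB_1+B_2+bB_3$ is big for large $a,b$.
\end{lem}

\begin{proof}
Let $u$ be the unipotent part of $f^*$. It preserves the intersection form. Put $W=(u-1)N^1(X)_\R$.

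Modulo its radical, the form $B_1\beta^2$ has signature $(1,*)$. The map $\mu_1^{1/2}f^*$ is an isometry of this form, with eigenvalue $\mu_1^{1/2}\mu_3<1$ on $B_3$. Such an isometry is diagonalizable. Hence $B_1W\equiv0$. In the same way $B_3W\equiv0$, so $B_1\notin W$. By the Hodge index theorem, $H\beta^2$ is negative definite on $W$.

For $\beta=u^nH-H\in W$ we have
\[
0=(u^nH)^3-H^3=3H^2\beta+2H\beta^2+H(u^{-n}\beta)^2\le3H^2\beta+2H\beta^2 .
\]
So $\beta$ is bounded independently of $n$, and $uH=H$. This holds for every ample class $H$, so $u=1$.

Let $B_2$ be the component of $H$ with eigenvalue $\mu_2$. Then $B_1B_2B_3=B_1HB_3>0$. Write $B_2=A-A'$ with $A,A'$ ample, and put $D=B_1+B_3$. We have
\[
(A+mD)^3-3(A+mD)^2A'=6m^2B_1B_2B_3+O(m).
\]
By Siu's inequality, $B_2+mD$ is big for large $m$.
\end{proof}

\subsection{Irregular threefolds}

The next statement belongs to the work of Chen--Lin--Oguiso \cite{clo}. We include a proof. Its last part follows an idea of Lesieutre \cite{les}.

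\begin{prop}\label{prop:irr}
Every counterexample has $q(X)=0$.
\end{prop}

\begin{proof}
The Albanese map $\pi\colon X\to A$ is surjective. If $\dim A\ge2$, the product formula \cite{dn} shows that the induced map of $A$ has first dynamical degree $d_1(f)$. This contradicts Theorem \ref{thm:known}(3). So suppose $\dim A=1$, and take the Picard number of $X$ to be minimal. An iterate of $f$ induces a translation of infinite order on $A$. Hence $\pi$ is smooth. Let $F$ be a fibre.

Suppose $K_X$ is nef. It is semiample by abundance, and $f$ acts with finite order on the canonical model. So $K_X$ is torsion. Then $X$ has an \'etale cover that is abelian or is the product of a K3 surface and an elliptic curve. An iterate of $f$ lifts to this cover, and in the second case it descends to the K3 surface with the same $d_1$. Again Theorem \ref{thm:known}(3) gives a contradiction.

So $X$ has a $K_X$-negative extremal contraction, which is necessarily over $A$. Let $\Lambda$ be $N^1(X)$ modulo the radical of the form $F\beta^2$. By the Hodge index theorem, $B_1$ and $B_3$ are non-zero in $\Lambda_\R$. They span the two isotropic eigenlines of a loxodromic isometry of a hyperbolic lattice. These lines are irrational and Galois conjugate.

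If the contraction were of fibre type, then $\Lambda$ would have rank one, or rank two with a rational isotropic line. Both are impossible. By Mori's classification, the contraction is therefore the blow-up of a smooth curve dominating $A$ in a smooth threefold. Let $E$ be the exceptional divisor and $l$ a ruling. If $E$ were periodic, an iterate of $f$ would descend, contrary to minimality. So the divisors $f^n(E)$ are distinct.

By conjugacy, $B_1l=0$ if and only if $B_3l=0$. Hence $B_1|_E$ and $B_3|_E$ lie on the same isotropic line of $N^1(E)_\R\simeq\R^2$, and $B_1B_3E=0$. The Picard group of $X$ over $K$ is finitely generated, so there is a linear equivalence between two different effective combinations of the $f^n(E)$. It gives a covering family of prime divisors $E'$ with $B_1B_3E'=0$.

Neither $B_1$ nor $B_3$ is numerically trivial on $E'$. Otherwise $E'$ would be proportional to that class by the Hodge index theorem, and $\mu_1$ or $\mu_3$ would be rational. Thus $B_1|_{E'}\equiv cB_3|_{E'}$ with $c>0$. On the members of the family $f(E')$ the same relation holds with a different constant. So members of the two families meet in $B_1$-trivial curves, and these curves cover $X$. Lemma \ref{lem:red} now gives an equivariant map onto a surface with the same $d_1$. This contradicts Theorem \ref{thm:known}(3).
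\end{proof}

\subsection{The case $d_1(f)=d_2(f)$}

Here $\alpha_f(x)=\mu_2=1$. By Lemma \ref{lem:diag} and Proposition \ref{prop:irr}, Corollary \ref{cor:C} applies and gives $\alpha_f(x)>1$. So this case does not occur.

\subsection{The case $d_1(f)<d_2(f)$}

From now on $\mu_2>1$. We shall construct an irregular equivariant cover of $X$, which contradicts Proposition \ref{prop:irr}. The route through the vanishing of $c_2$ is that of \cite{sbw,gkp,zha}. Since $X$ may be uniruled, we have to prove the semiampleness and the semistability that this route requires.

We use the following remark twice. Let $X^\circ\subset X$ be an invariant dense open set. An iterate of $f$ lifts to any connected finite \'etale cover of $X^\circ$, because there are only finitely many covers of each degree. Normalizing $X$ in the cover and resolving equivariantly gives another counterexample.

The first paragraph of the next proof is an argument of Lo Bianco \cite{lob}.

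\begin{lem}\label{lem:recip}
No $\mu_i$ is Galois conjugate to $\mu_i^{-1}$.
\end{lem}

\begin{proof}
Let $\beta$ be a complex eigenclass with eigenvalue $\nu$, where $|\nu|\ne1$. If $\beta^2$ or $\beta\bar\beta$ is non-zero, then $(*)$ gives an eigenvalue of modulus $|\nu|^{-2}$. Otherwise the real and imaginary parts of $\beta$ span an isotropic space, so we may take $\beta$ real. Then either $\beta$ is proportional to $B_1$ or $B_3$, or both $\beta B_1$ and $\beta B_3$ are non-zero. In the last case $(*)$ gives $|\nu|\le\mu_2$ and $|\nu|\ge\mu_2$. There are finitely many eigenvalues, so by repeating this step we find $j\ge0$ with $|\nu|^{(-2)^j}\in\{\mu_1,\mu_2,\mu_3\}$.

Suppose that $\mu_i$ is conjugate to $\mu_i^{-1}$, and take $\nu=\mu_i^{-1}$. We find that some $\mu_l$ with $l\ne i$ is an integer power of $\mu_i$. Then so is $\mu_3$. Hence $\mu_3$ is conjugate to $\mu_3^{-1}$, which is therefore an eigenvalue. But $\mu_3^{-1}=\mu_1\mu_2>\mu_1$.
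\end{proof}

For an automorphism of a smooth projective curve or surface, every eigenvalue on $N^1$ off the unit circle is conjugate to its inverse. So no conjugate of any $\mu_i$ is an eigenvalue on an equivariant resolution of an invariant curve or surface of $X$. Applying this to iterates, we see that the $B_i$ are numerically trivial on all periodic curves and surfaces.

The set $\Bp(L_{a,b})$ decreases as $a$ and $b$ increase. So it equals a fixed proper closed set $Z$ for large $a,b$. As $f^*L_{a,b}$ is proportional to $L_{a\mu_1/\mu_2,\,b\mu_3/\mu_2}$, the set $Z$ is invariant. It contains every periodic surface. Replace $f$ by an iterate that fixes each component of $Z$, and put $X^\circ=X\setminus Z$.

Let $U\subset N^1(X)_\R$ be the real part of the sum of the eigenspaces for all conjugates of $\mu_1,\mu_2,\mu_3$. It is defined over $\Q$, and its elements are numerically trivial on $Z$. Since $1$ is not an eigenvalue on $U$,
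\begin{equation}\label{eq:chern}
K_X^2\cdot U=c_2(X)\cdot U=0 .
\end{equation}
The set $U^+=\{L\in U\mid\Bp(L)\subset Z\}$ is an open convex cone in $U$. It contains $L_{a,b}$ for large $a,b$. Each $L\in U^+$ is nef and big, and its trivial curves are exactly those in $Z$.

Let $L$ be any divisor with class in $U^+$, and write $(\xi,\xi')=\xi\xi'L$. Modulo its radical $\mathcal R$, this form has signature $(1,*)$.

\begin{lem}\label{lem:rad}
\begin{enumerate}
\item $\mathcal R$ is spanned by the prime divisors contained in $Z$.
\item If $\xi\notin\mathcal R$ is rational and $(\xi,\xi)=0$, then $(\xi,B_3)\ne0$.
\item $K_X\in\mathcal R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) These divisors lie in $\mathcal R$. For the converse, take a smooth modification $\rho\colon X'\to X$ with $\rho^*L=A+E$, where $A$ is ample and $E$ is an effective $\Q$-divisor whose components $E_i$ lie over $Z$. The form $A\beta^2$ is negative definite on the orthogonal complement of $\rho^*L$. This complement contains the $E_i$ and $\rho^*\mathcal R$.

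Given $\xi\in\mathcal R$, choose $\xi'=\rho^*\xi-\sum c_iE_i$ with $A\xi'E_i=0$ for all $i$. The Hodge index theorem on $E_i$ gives $\xi'^2E_i\le0$. As $\xi'\rho^*L\equiv0$, we get $A\xi'^2=-E\xi'^2\ge0$. Hence $\xi'\equiv0$, and we push forward to $X$.

(2) Otherwise $\xi$ is a non-zero multiple of $B_3$ modulo $\mathcal R$. By (1), $\mathcal R$ is rational and $f^*$-stable. So $\mu_3$ is rational, which is impossible for a unit in $(0,1)$.

(3) Since $\mu_1\mu_3<1$, we have
\begin{equation}\label{eq:contract}
(f^n)^*(LB_3)\longrightarrow0\qquad(n\to\infty).
\end{equation}
As $K_X$ is invariant, $(K_X,B_3)=0$. Also $(K_X,K_X)=0$ by \eqref{eq:chern}. Now apply (2).
\end{proof}

Since $q(X)=0$, the lemma shows that $K_{X^\circ}$ is torsion. We pass to the \'etale cover of $X^\circ$ that trivializes it, and repeat the constructions above for the new counterexample. Its canonical class is represented by an integral divisor with periodic components. So we may assume that $K_X$ is linearly equivalent to an integral divisor supported on $Z$.

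\begin{lem}\label{lem:semiample}
The divisor $L$ is semiample.
\end{lem}

\begin{proof}
We use the threefold minimal model program \cite{km}. Fix an integer $a>6$. By the bound on the length of extremal rays, every step of the $(K_X+aL)$-minimal model program is $L$-trivial. The program ends with a $\Q$-factorial terminal threefold $X_1$. The divisor $L$ descends to a nef and big Cartier divisor $L_1$, with the same pull-back to a common resolution. The divisor $K_{X_1}+aL_1$ is nef, hence semiample by the base point free theorem.

Write $K_{X_1}\sim E^+-E$, where $E^+$ and $E$ are effective without common components and $L_1$ is numerically trivial on both. Let $A$ be ample on $X_1$. If $E^+\ne0$, the Hodge index theorem gives $A(E^+)^2<0$. Then $(K_{X_1}+aL_1)E^+A<0$, which contradicts nefness. So $K_{X_1}\sim-E$ and $aL_1-E$ is semiample. Thus the stable base locus of $L_1$ lies in $E$.

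The ideal sheaf of $E$ is $\omega_{X_1}$. We have $H^1(\O_{X_1})=0$, and $H^2(\omega_{X_1})=0$ by Serre duality. So $H^1(\O_E)=0$, and the numerically trivial bundle $L_1|_E$ is torsion. By Kawamata--Viehweg vanishing, $H^1(\omega_{X_1}(mL_1))=0$ for $m>0$. Hence a nowhere vanishing section of some $mL_1|_E$ lifts to $X_1$, and the stable base locus is empty.
\end{proof}

It follows that all divisors with class in $U^+$ define the same birational morphism $X\to Y$ onto a normal projective variety. It contracts $Z$ to a finite set and is an isomorphism on $X^\circ$. The map $f$ descends to $Y$, and $U^+$ consists of ample classes of $Y$.

\begin{lem}\label{lem:ss}
The sheaf $\Omega_X$ is semistable with respect to $L^2$.
\end{lem}

\begin{proof}
For a nef class $A$, let $\mu(A)$ be the supremum of $(c_1(\mathcal F),A)/\rk\mathcal F$ over the non-zero subsheaves $\mathcal F\subset\Omega_X$. The function $\mu$ is subadditive, and it is non-negative by Lemma \ref{lem:rad}(3). The condition $\mu(A)=0$ is closed. We must show that $\mu(L)=0$.

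Embed $\Omega_X$ in a direct sum of copies of $\O(H_0)$, with $H_0$ ample. Then $c_1(\mathcal F)\cdot\Gamma\le\rk(\mathcal F)\,H_0\cdot\Gamma$ whenever $\Gamma$ is a product of two nef classes. Apply this to $(f^n)^*\mathcal F$ and $\Gamma=(f^n)^*(LB_3)$. By \eqref{eq:contract} we get $\mu(B_3)=0$.

Suppose $\mu(B_3+tL)=0$ for some $t\ge0$. Let $A=B_3+(t+\e)L+\delta$ be rational, where $\e>0$ is small and $\delta$ is ample of norm at most $\e$. Then $\mu(A)=O(\e)$ and $(A,A)\ge2\e(B_3,L)>0$. Implied constants do not depend on $t$. Let $\xi_i$ and $r_i$ be the first Chern classes and the ranks of the Harder--Narasimhan quotients of $\Omega_X$ for $A\cdot L$. Then $(\xi_i,A)=O(\e)$. By the Hodge index theorem,
\[
(\xi_i,\xi_i)\le(\xi_i,A)^2/(A,A)=O(\e).
\]
The left side is an integer, so it is at most $0$. On the other hand, \eqref{eq:chern} and Bogomolov's inequality \cite{miy,lan} give
\[
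0=2\ch_2(\Omega_X)\cdot L\le\sum_i(\xi_i,\xi_i)/r_i .
\]
Hence every $\xi_i$ is isotropic.

Suppose $\mu(A)>0$. Then $(\xi_1,A)>0$, so $\xi_1$ pairs non-negatively with all nef classes. Therefore
\[
(\xi_1,B_3)+\e(\xi_1,L)\le(\xi_1,A)=O(\e).
\]
The bound $0\le(\xi_1,L)\le O(1)$ leaves finitely many isotropic classes modulo $\mathcal R$. Each non-zero one has $(\xi_1,B_3)>0$ by Lemma \ref{lem:rad}(2). This is a contradiction for small $\e$. So $\mu(A)=0$, and letting $\delta\to0$ gives $\mu(B_3+(t+\e)L)=0$. By induction this holds for arbitrarily large $t$. Dividing by $t$, we get $\mu(L)=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:A}]
We work over $\C$; finite \'etale covers of $X^\circ$ descend to $\QQ$. Let $S\in|mL|$ be general, with $m$ large and divisible. It is a smooth projective surface contained in $X^\circ$, and $\pi_1(S)\simeq\pi_1(X^\circ)$ by the Lefschetz theorem \cite{gm}.

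By Lemma \ref{lem:ss} and Flenner's restriction theorem on $Y$ \cite{fle}, $\Omega_X|_S$ is semistable. Its Chern classes vanish. So it is an iterated extension of bundles given by irreducible unitary local systems \cite{don,sim1}. Non-zero maps from such bundles to $\Omega_X|_S$ are embeddings of subbundles.

Let $\V$ be an irreducible unitary local system on $X^\circ$. The group $H^1(X^\circ,\V)$ has a functorial mixed Hodge structure. Its part $F^1$ consists of closed holomorphic $\V$-valued $1$-forms \cite{tim}. Restriction to $S$ is bijective on $H^1$. Using also Kodaira vanishing for $\V\otimes\O_S(-S)$, we get
\[
F^1H^1(X^\circ,\V)\simeq H^0(S,\Omega_S\otimes\V)\simeq H^0(S,\Omega_X|_S\otimes\V).
\]
So the set of $\V$ for which this space is non-zero is finite and non-empty. Fix one such $\V$. After replacing $f$ by an iterate, $f^*\V\simeq\V$.

\emph{The rank of $\V$ is one.} Suppose it is at least two. As $\Omega_X$ has rank three, the space above is spanned by one form $\omega$. The form $\eta=\sqrt{-1}\langle\omega\wedge\bar\omega\rangle$ on $X^\circ$ is closed and semipositive, and $f^*\eta=\kappa\eta$ for some $\kappa>0$.

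The map $\V^\vee\otimes\O_S\to\Omega_S$ has generic rank two. Otherwise $\V$ would have rank two and $\V^\vee\otimes\O_S$ would contain the conormal bundle of $S$ as a subbundle. This would give $c_2(\V^\vee\otimes\O_S)=-S^3\ne0$. Hence $\int_S\eta^2>0$.

Since $H^2(Y,\R)=H^2_c(X^\circ,\R)$, the numbers $\eta AA'$ and $\eta^2A$ are defined for $A,A'\in U$. For rational $A\in U^+$ they are computed on a smooth surface in $X^\circ$. Thus $\eta^2A$ is non-negative on the open cone $U^+$ and not identically zero, so it is positive there. The Hodge index theorem on these surfaces gives
\[
(\eta A^2)^2\ge(\eta^2A)\,A^3\qquad(A\in U^+).
\]
Take $A=L_{a,b}$. By invariance, $\eta^2B_l\ne0$ forces $\kappa^2\mu_l=1$, and $\eta B_iB_j\ne0$ forces $\kappa\mu_i\mu_j=1$. So $\eta^2A$ is a positive multiple of $a$, $1$ or $b$. The six products $\mu_i\mu_j$ are distinct, so $\eta A^2$ is a single monomial in $a,b$. Also $A^3=6ab\,B_1B_2B_3$.

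Letting $a$ and $b$ tend to infinity separately, we see that the monomial is a multiple of $ab$. Hence $\kappa=\mu_2$, and $\mu_l=\mu_2^{-2}<1$ for some $l$. Then $l=3$ and $\mu_1=\mu_2$, a contradiction.

\emph{Conclusion.} Only finitely many unitary characters $\chi$ satisfy $H^0(S,\Omega_S\otimes\chi)\ne0$. The components of such jump loci are torsion translates of subtori \cite{sim2}. So $\V$ has finite order. Let $X'$ be the counterexample obtained from the cover of $X^\circ$ that trivializes $\V$, and let $S'\subset X'$ be the preimage of $S$. Then $q(S')>0$. As $S'$ is nef and big, $H^1(X',\O(-S'))=H^2(X',\O(-S'))=0$. Hence $q(X')=q(S')>0$. This contradicts Proposition \ref{prop:irr}.
\end{proof}

\section{An application to greatest common divisors and primitive prime divisors}\label{sec:app}

We use the notation of \cite{ma}. Thus $\lambda_{Y,v}$ and $h_Y$ are the local and global heights attached to a closed subscheme $Y$. In this section we use the full statement of Vojta's conjecture from \cite{aac,oai}, with a normal crossing divisor and truncated counting function.

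\begin{cor}
Let $f$ be an automorphism of a nice variety $X$ over $K$ with $d_1(f)>1$. Suppose that $\dim X=3$, or that the assumptions of Corollary \ref{cor:C} hold. Let $x\in X(K)$ have Zariski dense orbit.
\begin{enumerate}
\item For every proper closed subscheme $Y$ and every place $v$, we have $\lambda_{Y,v}(x_n)/h_H(x_n)\to0$.
\item If $Y$ has codimension at least two, then $h_Y(x_n)/h_H(x_n)\to0$.
\item Let $D$ be an effective ample divisor that misses the orbit, such that $D\cap f^{-i}(D)$ has codimension two for all $i\ge1$. Then for all large $n$, the point $x_n$ has a primitive prime divisor with respect to $D$ outside any given finite set of places.
\end{enumerate}
\end{cor}

\begin{proof}
The orbit is generic, and $e(Y)=1$ for all $Y$ because $f$ is \'etale. By Theorem \ref{thm:A} or Corollary \ref{cor:C}, we have $\alpha_f(x)>1$. So \cite[Theorems 1.7, 1.6 and 1.11]{ma} give (1), (2) and (3), respectively.
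\end{proof}

\end{document}
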